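\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\begin{document}

\title{Stable Matchings with Lower Quotas:\\ A Polylogarithmic Relaxation Always Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many hospitals, courses and public services can operate only if they attract a minimum number of participants. With such lower quotas a stable matching need not exist, and deciding whether it does is $\mathsf{NP}$-hard.

We prove that a polylogarithmic relaxation removes both obstacles, for arbitrary preferences and quotas. In expected polynomial time one can choose hospitals to open and match the residents stably to them, so that every open hospital meets its lower quota, and no closed hospital would receive $\alpha$ times its lower quota if it were opened. Here $\alpha=O(\log^3 N)$, where $N$ is the sum of the lower quotas divided by the smallest positive one. Without upper quotas, a factor $\alpha=O(\log^2 N)$ suffices.

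In particular, stable menus of $g$ public goods always exist with a gap of $O(\log^2 g)$ between the two thresholds. This improves exponentially on the linear bound of Fish, Gonczarowski and Hart. We also show that deciding existence is $\mathsf{NP}$-hard for every $\alpha<2$.
\end{abstract}

\section{Introduction}

In the \textsc{Hospitals/Residents} (HR) problem of Gale and Shapley~\cite{GS}, residents and hospitals rank each other, and every hospital has an upper quota. The goal is an assignment that is stable, in the sense that no resident and hospital would both gain by being matched instead. One always exists, and the Gale--Shapley algorithm finds it in linear time.

Applications often add \emph{lower quotas}, and these come in two forms. In the first, every hospital must reach its lower quota, and one minimizes the number of blocking pairs. Hamada et al.~\cite{HIM} showed that this minimum is very hard to approximate. Mnich and Schlotter~\cite{MS} classified the parameterized complexity of the one-to-one case, and found that it is $\mathsf{W}[1]$-hard in the number of blocking pairs even for lists of length three.

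In the second form, introduced by Bir\'o et al.~\cite{BFIM} for Hungarian university admissions, a hospital may be \emph{closed}. This is the appropriate model for a course or a service that is not viable with few participants. Blocking pairs among open hospitals can now always be avoided. The difficulty is to decide which hospitals to close, since a hospital in sufficient demand ought to be open. Closing one hospital raises the demand for others, and opening these draws residents away from yet others. There may be no consistent choice, and deciding whether there is one is $\mathsf{NP}$-complete~\cite{BFIM}.

The tractable cases identified in~\cite{MS}, and by Boehmer and Heeger~\cite{BH} for the second form, restrict the instance. We ask what can be guaranteed for \emph{every} instance of the second form. We insist on all quotas and on exact stability among the open hospitals. We relax only the standard for closing a hospital: the number of residents it would receive if it were opened must be less than $\alpha$ times its lower quota. A set of open hospitals with these properties is called \emph{$\alpha$-stable}.

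Fish, Gonczarowski and Hart~\cite{FGH} raised this question for $g$ public goods, that is, for $g$ hospitals with a common lower quota $t$ and no upper quotas. Each provided good must be used by at least $t$ agents, and each good that is not provided must be demanded by fewer than $u$ agents. They proved that a ratio $u/t$ linear in $g$ guarantees a solution, and that a ratio somewhat above $2$ is necessary. They left the gap between these bounds open.

\subsection{Our Results}

Throughout, $N$ denotes the sum of all lower quotas divided by the smallest positive lower quota. If the positive lower quotas are equal, then $N$ is the number of hospitals that have one. In general, $N$ is polynomial in the size of the instance.

\begin{theorem}\label{thm:main}
Every HR instance with lower and upper quotas has an $\alpha$-stable set for
\[
\alpha=1+64(\log_2N+2)^3 .
\]
A randomized algorithm finds such a set, without error, in expected polynomial time.
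\end{theorem}

Without upper quotas, the demand for a closed hospital is just the number of residents who prefer it to their assignment. In this case we save a logarithmic factor. If a small fraction of the residents may be left out of the count, the factor becomes independent of the size of the market.

\begin{theorem}\label{thm:uncap}
Consider an instance with $n$ residents and no upper quotas.
\begin{enumerate}
\item[(a)] There is an $\alpha$-stable set for $\alpha=1+128(\log_2N+2)^2$.
\item[(b)] Let $0<\varepsilon\le1$ and $\alpha=32+128(\log_2(1/\varepsilon)+2)^2$. There are a set of open hospitals, all meeting their lower quotas, and a set $F$ of fewer than $\varepsilon n$ residents with the following property. For each closed hospital, the number of residents outside $F$ who prefer it to their assignment is less than $\alpha$ times its lower quota.
\end{enumerate}
\end{theorem}

Taking $N=g$ in part (a) gives the following answer to the question of Fish et al. We know of no earlier polylogarithmic bound.

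\begin{corollary}
For $g$ public goods, a stable menu with thresholds $t$ and $u$ exists for all preferences whenever $u\ge\bigl(1+128(\log_2g+2)^2\bigr)\,t$.
\end{corollary}

Table~\ref{tab:results} also lists our negative results. Whether a constant $\alpha$ always suffices remains open.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
instances & factor $\alpha$ & $\alpha$-stable set\\
\midrule
arbitrary & $O(\log^3N)$ & found in expected polynomial time (Theorem~\ref{thm:main})\\
no upper quotas & $O(\log^2N)$ & always exists (Theorem~\ref{thm:uncap})\\
no upper quotas, lists of length $\le\Delta$ & $\Delta$ & found in polynomial time (Observation~\ref{obs:short})\\
no upper quotas, lists of length $\le2$ & $<2$ & existence is $\mathsf{NP}$-complete (Theorem~\ref{thm:hard})\\
\bottomrule
\end{tabular}
\caption{Overview of the results. List lengths refer to the residents.}\label{tab:results}
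\end{table}

\subsection{Related Work}

The closest work is that of Fish et al.~\cite{FGH}. Their linear bound rests on a potential argument for the process that opens goods in high demand and closes goods in low demand. Our algorithm is a process of the same kind. What is new is the rule that selects the hospitals to open, and an analysis that does not use the ranks of the residents.

Several of our tools have earlier sources. The sampling argument of Lemma~\ref{lem:halving} is modelled on the existence proofs for stable lotteries over committees by Cheng et al.~\cite{CJMW} and Jiang et al.~\cite{JMW}. For Theorem~\ref{thm:uncap} we use the main theorem of~\cite{JMW}. That theorem bounds the total weight of a committee, but it does not give each member a minimum number of supporters. Our schedule of repairs follows the logarithmic method of Bentley and Saxe~\cite{BS}.

For mandatory lower quotas, stability has been weakened to envy-freeness~\cite{Y} and to relaxed stability~\cite{KLNN}. Chen et al.~\cite{CRS} prove parameterized inapproximability for related problems of minimizing blocking pairs. Existence has also been restored in other matching models, by perturbing capacities~\cite{NV} or by requiring a deviating hospital to gain a multiplicative factor~\cite{KI}.

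\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:hard} the negative results. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:uncap} in Section~\ref{sec:uncap}. Section~\ref{sec:discussion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

An instance has a set $\RR$ of $n$ residents and a set $\HH$ of hospitals. Each of them strictly ranks the acceptable members of the other set, and acceptability is mutual. A hospital $h$ has an integer lower quota $\ell(h)\ge0$ and an upper quota $\overline q(h)\ge\ell(h)$, which may be infinite. We write $\ell(S)=\sum_{h\in S}\ell(h)$ and $\HH^\star=\{h:\ell(h)>0\}$.

A hospital with $\ell(h)>n$ can be closed once and for all, so we assume that there is none. We also assume $\HH^\star\ne\emptyset$. With $\ell_{\min}=\min_{h\in\HH^\star}\ell(h)$ we have $1\le N=\ell(\HH)/\ell_{\min}\le n|\HH|$.

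An \emph{assignment} $M$ for a set $O\subseteq\HH$ sends each resident to at most one acceptable hospital of $O$ and respects the upper quotas. An acceptable pair $\{r,h\}$ with $h\in O$ \emph{blocks} $M$ if $r$ is unassigned or prefers $h$ to $M(r)$, and $h$ has a free place or prefers $r$ to one of its residents. An assignment without blocking pairs is \emph{stable for $O$}. By the Rural Hospitals Theorem~\cite{GSo}, each hospital receives the same number of residents in all assignments that are stable for $O$.

The \emph{demand} $d_h(O)$ is the number of residents that $h$ receives in a stable assignment for $O\cup\{h\}$. It can be computed by one run of the Gale--Shapley algorithm.

Hospitals outside $\HH^\star$ are always open. Given a set $O\supseteq\HH\setminus\HH^\star$ of open hospitals, we call $h\in O$ \emph{deficient} if $d_h(O)<\ell(h)$. The set $O$ is
\begin{itemize}
\item \emph{feasible} if it contains no deficient hospital,
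\item \emph{$\alpha$-calm} if $d_h(O)<\alpha\,\ell(h)$ for every $h\notin O$, and
\item \emph{$\alpha$-stable} if it is feasible and $\alpha$-calm.
\end{itemize}
Without upper quotas, $1$-stability is the stability notion of Bir\'o et al.~\cite{BFIM}. The general case is discussed in Section~\ref{sec:hard}.

The proof of Theorem~\ref{thm:main} uses only the following two properties of demand. They follow from classical comparative statics~\cite{GSo}, and we include the short argument.

\begin{proposition}\label{prop:demand}
Let $O\subseteq O'\subseteq\HH$. Then
\begin{enumerate}
\item[(a)] $d_h(O')\le d_h(O)$ for every $h\in\HH$, and
\item[(b)] $\sum_{h\in O}d_h(O)\le\sum_{h\in O'}d_h(O')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be stable for $O$, and let $M'$ be the outcome of the resident-proposing algorithm for $O'$. We claim that no resident $r$ is rejected by $M(r)$ during that algorithm. Otherwise consider the first such rejection, of $r$ by $h=M(r)$. At that moment $h$ holds $\overline q(h)$ residents that it prefers to $r$, and one of them, say $r'$, is not in $M(h)$. As $r'$ has not been rejected by $M(r')$, either $r'$ is unassigned in $M$ or $r'$ prefers $h$ to $M(r')$. So $\{r',h\}$ blocks $M$, a contradiction.

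Hence every resident is at least as well off in $M'$ as in $M$, which gives (b). For (a), add $h$ to both sets. If $|M'(h)|>|M(h)|$, then $h$ has a free place in $M$, and any resident of $M'(h)\setminus M(h)$ blocks $M$ together with $h$.
\end{proof}

\section{Intractability and Non-Existence}\label{sec:hard}

We begin by showing that a small relaxation does not help. A \emph{kernel} of a digraph is a vertex set $K$ such that a vertex lies in $K$ if and only if none of its in-neighbors does. Deciding whether a kernel exists is $\mathsf{NP}$-complete even if all in-degrees and out-degrees are at most two~\cite{F}.

\begin{theorem}\label{thm:hard}
For each fixed $\alpha$ with $1\le\alpha<2$, it is $\mathsf{NP}$-hard to distinguish instances that have a $1$-stable set from instances that have no $\alpha$-stable set. This holds even if there are no upper quotas and each resident lists at most two hospitals.
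\end{theorem}

\begin{proof}
Take a digraph with out-degrees at most two, and fix an even integer $s\ge3/(2-\alpha)$. Replace each arc $(v,w)$ by a path $v,p_1,\dots,p_s,w$ with new inner vertices. Membership in a kernel alternates along $v,p_1,\dots,p_s$, so $p_s$ is in the kernel exactly when $v$ is. Hence the new digraph has a kernel if and only if the old one does.

The hospitals are the vertices of the new digraph. An original vertex has lower quota $2s+1$, and an inner vertex $p_i$ has lower quota $s+i$. Each hospital $v$ is the first choice of exactly $\ell(v)-1$ residents. If $v$ is an inner vertex, all of them list its successor second. If $v$ is an original vertex, then for each outgoing path, $s$ of them list the vertex $p_1$ of that path second, and any others list only $v$.

For every arc $(v,w)$ of the new digraph, at least $\ell(w)-2$ residents have the list $(v,w)$. Therefore $d_w(O)=\ell(w)-1$ if all in-neighbors of $w$ are open, and $d_w(O)\ge2\ell(w)-3\ge\alpha\,\ell(w)$ otherwise. So the following are equivalent: $O$ is $\alpha$-stable, the closed hospitals form a kernel, and $O$ is $1$-stable.
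\end{proof}

Our definition measures the demand for a closed hospital under its own upper quota. In particular, the condition on $h$ holds automatically if $\overline q(h)<\alpha\,\ell(h)$. There are two stricter ways to count.

One is the number $d^\infty_h(O)$ of residents that $h$ would receive if it were opened with no upper quota. The other, used by Bir\'o et al.~\cite{BFIM}, is the number of residents who prefer $h$ to their current assignment. By the proof of Proposition~\ref{prop:demand}, the second number is at least the first. Without upper quotas both equal $d_h(O)$. With upper quotas, neither admits a result like Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:stricter}
For every integer $\alpha\ge1$ there is an instance of size polynomial in $\alpha$ in which every feasible set $O$ leaves some hospital $f$ with $d_f^\infty(O)\ge\alpha\,\ell(f)$ closed.
\end{proposition}

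\begin{proof}
Let $s=2\alpha+1$ and $k=\alpha s+1$. There are two groups $A$ and $B$ of $k$ hospitals each, all with lower and upper quota $s$. One further hospital $h$ has lower quota $2k$ and no upper quota. Every hospital $f$ has $\ell(f)-1$ \emph{own} residents, who rank $f$ first and whom $f$ ranks above all others. After their first choice, the own residents of $h$ list all of $A$, those of $A$ list all of $B$, and those of $B$ list $h$. An open hospital always receives its own residents, so an open hospital of $A\cup B$ has just one further place.

Suppose that a feasible set $O$ violates the claim, and assume first that $h$ is closed. If some $f\in A$ were closed, the other hospitals of $A$ could take at most $k-1$ of the $2k-1$ own residents of $h$, and we would have $d_f^\infty(O)\ge k>\alpha s$. So all of $A$ is open. Then the hospitals of $B$ can receive only their own residents, and all of them are closed. This gives $d_h^\infty(O)\ge k(s-1)=\alpha\,\ell(h)$, a contradiction.

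Assume now that $h$ is open. Then the hospitals of $A$ can receive only their own residents, and all of them are closed. These residents number $k(s-1)\ge2k$, so by the same count as before all of $B$ is open. But then $h$ receives only its own residents and is deficient.
\end{proof}

\section{A Polylogarithmic Factor for Arbitrary Quotas}\label{sec:main}

\noindent\textbf{High-level description.}
We start with all hospitals open and close deficient hospitals one at a time. A closing displaces few residents, but it may raise the demand for many closed hospitals at once. These increases compete with one another. We show that they can be brought below $\lambda$ times the respective lower quotas by opening a random set of hospitals. Up to a logarithmic factor, the total lower quota of this set is a $1/\lambda$ fraction of what was closed.

Such a repair raises the bound on the demand by $\lambda$, so we cannot simply perform one repair after another. We arrange the repairs in $O(\log N)$ levels, each repair referring back to the latest one of a higher level. Then only $O(\log N)$ increments add up. For suitable $\lambda$ the repairs reopen at most half of what is closed, and so the process ends.

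\subsection{Repairing the effect of closings}

A \emph{history} is a sequence $O_0,\dots,O_t$ of sets of open hospitals in which each step either opens some hospitals or closes one deficient hospital. Its \emph{loss} is the sum of the lower quotas of the hospitals closed, counted with multiplicity.

We say that an instance has \emph{repair cost} $\Lambda$ if the following holds for all $\theta\ge1$ and $\lambda>0$:
\begin{quote}
if $O_0$ is $\theta$-calm and $O_0,\dots,O_t$ is a history with loss $R$, then there is a set $C\subseteq\HH^\star$ with $\ell(C)\le\Lambda R/\lambda$ such that $O_t\cup C$ is $(\theta+\lambda)$-calm.
\end{quote}

Fix a history with loss $R$ that starts at a $\theta$-calm set, where $\theta\ge1$. To measure its effect on a set $C\subseteq\HH^\star$, we replay it with $C$ kept open throughout. For $h\in C$ define the \emph{rise}
\[
\rho_h(C)=\sum_{i\,:\ \text{step $i$ is a closing}}\bigl(d_h(O_i\cup C)-d_h(O_{i-1}\cup C)\bigr).
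\]
Every term is nonnegative by Proposition~\ref{prop:demand}(a).

\begin{lemma}\label{lem:rise}
For every $C\subseteq\HH^\star$ we have
\begin{enumerate}
\item[(a)] $\sum_{h\in C}\rho_h(C)\le R$, and
\item[(b)] $d_h(O_t\cup C)<\theta\,\ell(h)+\rho_h(C)$ for each $h\in C\setminus O_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose that step $i$ closes $f$. If $f\in C$, the step contributes nothing. Otherwise put $S=O_{i-1}\cup C$, so that $O_i\cup C=S\setminus\{f\}$. The contribution of the step is
\[
\sum_{h\in C}\bigl(d_h(S\setminus\{f\})-d_h(S)\bigr)
\le\sum_{h\in S\setminus\{f\}}\bigl(d_h(S\setminus\{f\})-d_h(S)\bigr)
\le d_f(S)\le d_f(O_{i-1})<\ell(f).
\]
The first and third inequalities use Proposition~\ref{prop:demand}(a), the second uses Proposition~\ref{prop:demand}(b), and the last holds because $f$ was deficient. Summing over all closings proves (a).

For (b), let $i$ be the smallest index with $h\notin O_i$. If $i=0$, then $d_h(O_i)<\theta\,\ell(h)$ because $O_0$ is $\theta$-calm. If $i>0$, then step $i$ closes $h$, and $d_h(O_i)=d_h(O_{i-1})<\ell(h)\le\theta\,\ell(h)$. In both cases $d_h(O_i\cup C)<\theta\,\ell(h)$. As $j$ runs from $i$ to $t$, openings do not increase $d_h(O_j\cup C)$, and closings increase it by at most $\rho_h(C)$ in total.
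\end{proof}

For a set $O$ of open hospitals, let
\[
B(O)=\{h\notin O: d_h(O)\ge(\theta+\lambda)\,\ell(h)\}.
\]
Thus $O$ is $(\theta+\lambda)$-calm if and only if $B(O)=\emptyset$.

\begin{lemma}\label{lem:halving}
Suppose that $B=B(O_t)$ is nonempty. Form $C$ by choosing each hospital of $B$ independently with probability $p=\min\{1,\,4R/(\lambda\,\ell(B))\}$. With probability at least $1/4$,
\[
\ell(C)\le16R/\lambda\qquad\text{and}\qquad \ell\bigl(B(O_t\cup C)\bigr)\le\ell(B)/2 .
\]
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:rise} to a single hospital of $B$ shows that $R>0$, so $p>0$. Write $B'=B(O_t\cup C)$. By Proposition~\ref{prop:demand}(a) we have $B'\subseteq B\setminus C$. If $p=1$, then $B'=\emptyset$ and $\ell(C)=\ell(B)\le4R/\lambda$. So assume $p<1$.

For $h\in B$, the random set $C\cup\{h\}$ is independent of the event $h\in C$. Hence Lemma~\ref{lem:rise}(a) gives
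\[
p\sum_{h\in B}\mathbb E\bigl[\rho_h(C\cup\{h\})\bigr]
=\mathbb E\Bigl[\sum_{h\in C}\rho_h(C)\Bigr]\le R .
\]
If $h\in B'$, then Lemma~\ref{lem:rise}(b), applied to $C\cup\{h\}$, yields $\rho_h(C\cup\{h\})>\lambda\,\ell(h)$. Since rises are nonnegative,
\[
\mathbb E[\ell(B')]\le\frac1\lambda\sum_{h\in B}\mathbb E\bigl[\rho_h(C\cup\{h\})\bigr]\le\frac{R}{p\lambda}=\frac{\ell(B)}4 .
\]
Moreover $\mathbb E[\ell(C)]=4R/\lambda$. By Markov's inequality, the first assertion of the lemma fails with probability at most $1/4$, and the second with probability at most $1/2$.
\end{proof}

\begin{lemma}\label{lem:repair}
Every instance has repair cost $16(\lfloor\log_2N\rfloor+2)$. Given $O_t$ and rational $R$, $\theta$ and $\lambda$, a suitable set $C$ can be found in expected polynomial time.
\end{lemma}

\begin{proof}
While $B(O_t)\ne\emptyset$, sample as in Lemma~\ref{lem:halving} until both inequalities hold, and open the sampled set. This takes at most four trials in expectation, and each trial is checked by $|\HH|$ runs of the Gale--Shapley algorithm. The opening extends the history without changing its loss, so the lemma applies again.

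Initially $\ell(B(O_t))\le N\ell_{\min}$, and every nonempty subset of $\HH^\star$ has total lower quota at least $\ell_{\min}$. So there are at most $\lfloor\log_2N\rfloor+1$ rounds. Each of them opens hospitals of total lower quota at most $16R/\lambda$.
\end{proof}

\subsection{Scheduling the repairs}

We state the algorithm with general parameters, since Section~\ref{sec:uncap} uses it as well. Suppose that the instance has repair cost $\Lambda>0$. We are given a $\theta$-calm set $S$ with $\theta\ge1$, a unit $q>0$, and a number $W\ge1$ with $\ell(S)\le Wq$. Set
\[
L=\lfloor\log_2W\rfloor+2,\qquad\lambda=4L\Lambda,\qquad\theta_k=\theta+(L-k)\lambda\quad\text{for }0\le k\le L .
\]

\medskip
\noindent\textbf{Step 1: Initialization.}
Set $O=S$ and $T=0$. This moment is a \emph{checkpoint of level $L$}.

\medskip
\noindent\textbf{Step 2: Closing a hospital.}
If $O$ is feasible, output it and stop. Otherwise close any deficient hospital $h$, and increase $T$ by $\ell(h)/q$. If this leaves $\lfloor T\rfloor$ unchanged, repeat Step~2.

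\medskip
\noindent\textbf{Step 3: Repairing.}
Let $k\ge0$ be the largest integer for which the last closing changed $\lfloor T/2^k\rfloor$. Open a set $C\subseteq\HH^\star$ such that
\begin{equation}\label{eq:repair}
\ell(C)\le\frac{2^kq}{2L}\qquad\text{and}\qquad O\cup C\text{ is $\theta_k$-calm}.
\end{equation}
The moment after this opening is a \emph{checkpoint of level $k$}. Return to Step~2.

\medskip
Hospitals opened in Step~3 may themselves be deficient. Step~2 treats them like any others.

\begin{lemma}\label{lem:schedule}
Step~3 can always be carried out, and $T\le2W$ holds throughout. The algorithm ends with a feasible set, which is reached from a $(\theta+4L^2\Lambda)$-calm set by closings of total loss less than $q$.
\end{lemma}

\begin{proof}
We use induction on the number of closings. Consider the moment just after a closing, and assume that all earlier repairs had level at most $L-1$ and satisfied~\eqref{eq:repair}.

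Each repair of level $k$ is preceded by an increase of $\lfloor T/2^k\rfloor$, so there have been at most $T/2^k$ of them. The total lower quota opened by repairs is therefore at most
\[
\sum_{k=0}^{L-1}\frac{T}{2^k}\cdot\frac{2^kq}{2L}=\frac{Tq}2 .
\]
Every closing of a hospital uses up either its initial membership in $S$ or one of its later openings. The total loss is $Tq$, so $Tq\le\ell(S)+Tq/2$. This gives $T\le2W<2^L$.

Suppose that Step~3 is now entered with level $k$. As $\lfloor T/2^j\rfloor=0$ for all $j\ge L$, we have $k\le L-1$. Consider the latest checkpoint of level greater than $k$, which exists by Step~1. The set of open hospitals at that checkpoint was $\theta_{k+1}$-calm.

Since then $\lfloor T/2^{k+1}\rfloor$ has not changed. Indeed, a change at an earlier closing would have produced a later checkpoint of level greater than $k$, and a change at the last closing would contradict the choice of $k$. So the history since the checkpoint has loss less than $2^{k+1}q$. By the definition of repair cost, there is a set $C$ with
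\[
\ell(C)\le\frac{\Lambda\,2^{k+1}q}{\lambda}=\frac{2^kq}{2L}
\]
for which $O\cup C$ is $(\theta_{k+1}+\lambda)$-calm. As $\theta_{k+1}+\lambda=\theta_k$, this is~\eqref{eq:repair}, and the induction is complete.

Each closing increases $T$ by at least $\ell_{\min}/q$. So the algorithm stops after at most $2Wq/\ell_{\min}$ closings, and its output is feasible. At the last checkpoint the set was $\theta_0$-calm, where $\theta_0=\theta+4L^2\Lambda$. After that checkpoint there were only closings, and they left $\lfloor T\rfloor$ unchanged. Their total loss is thus less than $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $S=\HH$ is $1$-calm, because no hospital is closed. Run the algorithm with this set, $\theta=1$, $q=\ell_{\min}$ and $W=N$. By Lemma~\ref{lem:repair} we may take $\Lambda=16L$. Every closing has loss at least $q$, so by Lemma~\ref{lem:schedule} the output is itself $(1+64L^3)$-calm. It is also feasible, and $L\le\log_2N+2$.

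There are at most $2N\le2n|\HH|$ closings. Each is followed by one repair, which takes expected polynomial time by Lemma~\ref{lem:repair}.
\end{proof}

\section{Instances without Upper Quotas}\label{sec:uncap}

In this section all upper quotas are infinite, so each resident goes to the best acceptable open hospital. For short lists, the potential argument of Fish et al.~\cite{FGH} adapts directly. It shows that the bound $2$ in Theorem~\ref{thm:hard} is exact for lists of length two.

\begin{observation}\label{obs:short}
If each resident lists at most $\Delta$ hospitals, then a $\Delta$-stable set can be found in polynomial time.
\end{observation}

\begin{proof}
A resident assigned to their $i$-th choice has score $\Delta+1-i$, and an unassigned resident has score $0$. Let $\Phi(O)$ be the total score minus $\Delta\sum_{h\in O\cap\HH^\star}(\ell(h)-\frac12)$. Opening a hospital $h$ with demand at least $\Delta\ell(h)$ raises the total score by at least $\Delta\ell(h)$. Closing a deficient hospital $h$ lowers it by at most $\Delta(\ell(h)-1)$. Either step raises $\Phi$ by at least $\Delta/2$. As $-\Delta\ell(\HH)\le\Phi\le\Delta n$, after polynomially many steps neither is possible.
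\end{proof}

For long lists we show that the repair cost is constant. We need the following result.

\begin{theorem}[Jiang, Munagala and Wang~\cite{JMW}]\label{thm:jmw}
Consider finitely many candidates with positive additive weights $w$, and a nonempty finite set $F$ of voters. Each voter has a weak order over sets of candidates in which a superset is never worse. For every $K>0$ there is a set $C$ with $w(C)\le K$ such that, for each nonempty set $C'$, fewer than $32\,|F|\,w(C')/K$ voters strictly prefer $C'$ to $C$.
\end{theorem}

We take $\HH^\star$ as the candidates and $\ell$ as the weights. A resident compares two sets by their best acceptable members. With $K=32|F|/\lambda$ and $C'=\{h\}$, we obtain the following statement for every $F\subseteq\RR$ and $\lambda>0$. (If $F=\emptyset$, take $C=\emptyset$.)
\begin{equation}\label{eq:cover}\tag{$\dagger$}
\parbox{0.88\textwidth}{\emph{There is a set $C\subseteq\HH^\star$ with $\ell(C)\le32|F|/\lambda$ such that, for each $h\in\HH^\star$, fewer than $\lambda\,\ell(h)$ residents of $F$ find $h$ acceptable and prefer it to every hospital of $C$.}}
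\end{equation}

\begin{lemma}\label{lem:displaced}
Let $O_0,\dots,O_t$ be a history with loss $R$, where $O_0$ is $\theta$-calm and $\theta\ge1$. There is a set $F$ of at most $R$ residents such that, for each $h\notin O_t$, fewer than $\theta\,\ell(h)$ residents outside $F$ prefer $h$ to their assignment under $O_t$. Consequently, the instance has repair cost $32$.
\end{lemma}

\begin{proof}
Let $F$ consist of the residents who were assigned to some hospital at a moment when it was closed. Only deficient hospitals are closed, so $|F|\le R$. A resident outside $F$ is never made worse off during the history.

Let $h\notin O_t$. A resident outside $F$ who prefers $h$ to their assignment under $O_t$ also prefers it to their assignment under $O_0$. If $h\in O_0$, there is no such resident. If $h\notin O_0$, there are at most $d_h(O_0)<\theta\,\ell(h)$ of them. This proves the first statement.

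Now let $C$ be the set given by~\eqref{eq:cover} for $F$ and $\lambda$. Then $\ell(C)\le32R/\lambda$. For $h\notin O_t\cup C$, the demand $d_h(O_t\cup C)$ counts fewer than $\theta\,\ell(h)$ residents outside $F$ and fewer than $\lambda\,\ell(h)$ residents of $F$. So $O_t\cup C$ is $(\theta+\lambda)$-calm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncap}]
For (a), apply Lemma~\ref{lem:schedule} with $S=\HH$, $\theta=1$, $q=\ell_{\min}$, $W=N$ and $\Lambda=32$. As in the proof of Theorem~\ref{thm:main}, the output is $(1+128L^2)$-stable.

For (b), apply~\eqref{eq:cover} to all residents with $\lambda=32$, and add the hospitals of $\HH\setminus\HH^\star$. This gives a $32$-calm set $S$ with $\ell(S)\le n$. Apply Lemma~\ref{lem:schedule} with $\theta=32$, $q=\varepsilon n$, $W=1/\varepsilon$ and $\Lambda=32$. The output is feasible, and it is reached from a $(32+128L^2)$-calm set by a history with loss less than $\varepsilon n$. Here $L\le\log_2(1/\varepsilon)+2$. Lemma~\ref{lem:displaced}, applied to this last history, provides the set $F$.
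\end{proof}

\section{Discussion}\label{sec:discussion}

When hospitals may be closed, all quotas and exact stability among the open hospitals can be achieved together, and every closing can be justified up to a polylogarithmic factor. We did not optimize the constants, and our bounds improve on the linear one only when there are many hospitals. Our results leave the hardness of mandatory lower quotas~\cite{HIM,MS} untouched.

Section~\ref{sec:main} uses only Proposition~\ref{prop:demand} and the ability to evaluate demands. The existence result therefore holds in any market in which an additional supplier never increases the demand for another supplier and never decreases the total demand served. Viewing $\ell(h)$ as an entry cost, it gives an approximate pure equilibrium of the corresponding entry game.

The main open question is whether a constant $\alpha$ always suffices. Even for equal lower quotas and no upper quotas, the best lower bound we know is the constant of Fish et al.~\cite{FGH}. Theorem~\ref{thm:uncap}(b) shows that, without upper quotas, a constant is enough once any fixed fraction of the residents is left out of the count. We also do not know whether the repair cost is constant in the presence of upper quotas, or whether the algorithm of Theorem~\ref{thm:main} can be made deterministic.

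\end{document}
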